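# Baxter operators with elliptic symmetry at half-integer spin and at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxter operators are constructed for periodic chains of any length whose sites carry a finite-dimensional unitary representation of the Sklyanin algebra. One of them is analytic in the deformation parameter, roots of unity included, and always has simple spectrum. The eigenvalues of the transfer matrix are classified by Wronskian relations, and their exact multiplicities are determined.

## 1 Introduction

This paper deals with the periodic chain whose sites carry the spin $\ell$ representation of the Sklyanin algebra, where $2\ell$ is a positive integer. Its commuting charges are generated by a transfer matrix $\mathrm t(u)$. A Baxter operator is a second commuting family, tied to $\mathrm t(u)$ by a three-term difference equation. One wants it to be invertible and to separate the eigenstates.

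Baxter [2,3] introduced such operators for $\ell=\frac12$. Takebe [4,5] extended them to higher spin, for even length or for rational deformation parameter $\eta$. These constructions assume that an auxiliary matrix is invertible. Chicherin, Derkachov, Karakhanyan and Kirschner [1] obtained two Baxter operators for generic complex $\ell$ from the factorized $\mathrm R$-operator. They left open the case of integer $2\ell$, where their elliptic construction meets an obstacle.

For $\ell=\frac12$ the spectrum is expected to be governed by a Wronskian relation [6]. For generic $\eta$, Jiang, Liu, Miao and Tan [7] tested this numerically at even length and announced a proof. Zhong [8] counted the solutions at any length and outlined a proof of completeness.

At roots of unity the transfer matrix is degenerate and the Wronskian relation loses solutions. Deguchi [9] found exponentially large multiplets, as well as the function $Y$ used below. Fabricius and McCoy [10,11] derived the multiplicities $2^n$ and $2^{n-1}$ for even chains of spin $\frac12$ from a conjectured functional equation. For the six-vertex model they had fixed the positions of complete strings by a limit in $\eta$ [12]. Zhong [8] proposed a supplemented Wronskian relation and posed its completeness, with multiplicities, as an open problem.

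Here these questions are settled for all lengths and all spins in the unitary range. We use the principle, known from the theory of Wronski maps [13,14], that reality of all solutions forces transversality. It is combined with a blow-up at roots of unity. For higher spin we also add pairs of spin $\frac12$ sites close to a singlet.

Section 2 states the results. Section 3 treats spin $\frac12$ at irrational $\eta$. It follows the same line as the outline in [8] and serves as preparation. Sections 4 and 5 treat roots of unity and higher spin, and Section 6 the unitary case. Local identities are collected in the Appendix.

## 2 Wronskian relations and Baxter equation

### 2.1 The chain

Let $\theta_a(u)=\theta_a(u|\tau)$ be the Jacobi theta functions, $\theta=\theta_1=\theta_5$, and $\Gamma=\mathbb Z+\tau\mathbb Z$. We take $0<\eta<\frac12$. Every point of finite order becomes real in a suitable basis of $\Gamma$. For rational $\eta$ write $2\eta=r/m$ in lowest terms, and otherwise put $m=\infty$. We abbreviate $f^{[k]}(u)=f(u+k\eta)$ and $f^\pm=f^{[\pm1]}$.

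The spin $\frac12$ operator is
$$\mathrm L(u)=\frac{\theta(2\eta)}2\sum_{a=0}^3\frac{\theta_{5-a}(u)}{\theta_{5-a}(\eta)}\,\sigma_a\otimes\sigma_a .\tag{2.1}$$
Put $s=2\ell$. We use the following facts on fusion [15].

- For neighbouring sites with inhomogeneities $u_0\pm\eta$, suitably ordered, the triplet subspace is invariant under the monodromy, which vanishes on it at $u=u_0$. On the singlet quotient the two sites contribute the scalar $\theta(u-u_0+2\eta)\theta(u-u_0-2\eta)$.
- For $s$ sites at $z+(2i-s-1)\eta$, $1\le i\le s$, the restriction to $\mathrm{Sym}^s\mathbb C^2$ is $\prod_{i=1}^{s-1}\theta(u-z+(2i-s)\eta)$ times Sklyanin's spin $\ell$ operator. The latter has the form (2.1) with the second $\sigma_a$ replaced by matrices $S_a$.

Let $\mathrm t(u)$ be the transfer matrix of $K$ sites of spin $\ell$, with inhomogeneities $z_j$ of sum zero. It acts on $V=(\mathrm{Sym}^s\mathbb C^2)^{\otimes K}$. Put $N=sK$ and
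$$\Phi(u)=\prod_{j=1}^K\theta(u-z_j),\qquad \phi=\prod_{i=1}^s\Phi^{[2i-s-1]},\qquad \rho=\prod_{i=1}^{s-1}\Phi^{[2i-s]}.\tag{2.2}$$
The transfer matrix commutes with $U_1=\sigma_3^{\otimes N}$ and $U_2=\sigma_1^{\otimes N}$. We assume
$$s<m,\qquad z_i-z_j\in\Gamma+2\eta\mathbb Z\ \Rightarrow\ z_i-z_j\in\Gamma .\tag{2.3}$$
Then $\phi$ has no *complete string*, meaning a set of zeros $u_0+2\eta\mathbb Z$. The homogeneous chain is allowed.

The *unitary case* is that of imaginary $\tau$ and $z_j$, with $0<2\eta<1$ if $s=1$ and $0<2\eta<1/(s+1)$ if $s\ge2$. Then (2.3) holds. The $S_a$ are self-adjoint for a positive scalar product that is real-analytic in $\eta$, namely Sklyanin's form ([16]; see also [4]).

### 2.2 Regular and reduced solutions

The Baxter equation is
$$\Lambda f=\Phi^{[s]}f^{[-2]}+\Phi^{[-s]}f^{[2]}.\tag{2.4}$$
For two entire functions put
$$W(f,g)=g^+f^--g^-f^+,\qquad t(f,g)=g^{[2]}f^{[-2]}-g^{[-2]}f^{[2]}.\tag{2.5}$$
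If $W(f,g)=\phi$, then both functions solve
$$t\,f=\phi^+f^{[-2]}+\phi^-f^{[2]},\qquad t=t(f,g).\tag{2.6}$$
This is (2.4) with $\Lambda=t/\rho$.

Let $Af(u)=f(u+1)$ and $Bf(u)=e^{\pi iN(\tau+2u)/2}f(u+\tau)$. A *pair* $X=(Q,P)$ consists of two linearly independent entire functions such that
$$\begin{aligned}&N\text{ odd}: && AQ=Q,\quad AP=-P,\quad BQ=P,\quad BP=Q;\\
&N\text{ even}: && AQ=\omega_1Q,\quad BQ=\omega_2Q,\quad AP=\omega_1(P+c_1Q),\quad BP=\omega_2(P+c_2Q).\end{aligned}\tag{2.7}$$
Here $\omega_i=\pm1$ and $c_i\in\mathbb C$. We identify $X$ with $-X$ for odd $N$, and with $(\lambda Q,\lambda^{-1}P+\lambda'Q)$ for even $N$. A **regular solution** is a pair with $W(X)=\phi$ such that $t(X)/\rho$ is entire.

If $2\eta=r/m$ and $Nr$ is even, consider also constant multiples of
$$b(u)=e^{\pi i\nu u}\prod_{j=1}^d\theta(u-u_j),\qquad \nu\in\mathbb Z,\quad N=2d+nm,\quad n\ge1,\quad n\equiv N\ (\mathrm{mod}\ 2).\tag{2.8}$$
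Such a $b$ is a **reduced solution of index $n$** if $W(b,g)=\phi$ for some entire $g$, and $t(b,g)/\rho$ is entire. By (2.6), $t$ depends on $b$ only. Reduced solutions with a $2\eta$-periodic ratio are called equivalent. We put
$$Y=Y[\phi]=\frac1m\sum_{k=0}^{m-1}\Big(\frac{\phi}{b^+b^-}\Big)^{[2k+1]},\qquad
\mu_n=\begin{cases}2^n,& r\text{ even},\\ 2^{n-1},& r\text{ odd}.\end{cases}\tag{2.9}$$
Finally, let $\kappa=1$ for even $N$ and $\kappa=2$ for odd $N$.

### 2.3 Results

**Theorem 1.** *In the unitary case, for all $s$ and $K$, there are entire operator functions $\mathrm Q_1(u),\mathrm Q_2(u)$ on $V$ with the following properties.*

1. *All $\mathrm Q_i(u)$ and $\mathrm t(v)$ commute. Both $\mathrm Q_i$ satisfy (2.4) with $\Lambda=\mathrm t$, and $W(\mathrm Q_1,\mathrm Q_2)=\phi$, $t(\mathrm Q_1,\mathrm Q_2)=\rho\,\mathrm t$.*
2. *$\mathrm Q_1$ is real-analytic in $\eta$ on the whole unitary interval. $\mathrm Q_2$ is real-analytic except for simple poles at some rational $\eta$.*
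3. *$A\mathrm Q_1=U_1\mathrm Q_1$. Also $B\mathrm Q_1=U_2\mathrm Q_1$ for even $N$, and $B\mathrm Q_1=U_2\mathrm Q_1U_2$ for odd $N$.*
4. *For every $\eta$, the $(s+1)^K$ eigenvalues of $\mathrm Q_1$ are non-zero and pairwise non-proportional functions of $u$.*

**Theorem 2.**

*(a) For all complex $\tau,z_j$ obeying (2.3), the eigenvalues of $\mathrm t(u)$ are exactly the functions $t/\rho$ of the regular and reduced solutions. A reduced solution of index $n$ gives an eigenvalue of algebraic multiplicity at least $\mu_n$.*

*(b) In the unitary case, inequivalent solutions give different eigenvalues. The multiplicity is exactly $\kappa$ for a regular solution and exactly $\mu_n$ for a reduced one.*

*(c) In the unitary case, the eigenvalues of $\mathrm Q_1$ on the eigenspace of a reduced solution are the functions $bq$, and for odd $N$ also $b\tilde p$. Here $(q,\tilde p)$ runs through all solutions of $2(\tilde p'q-\tilde pq')=Y$ in the space $\mathcal Y^b$ of Section 4.1. The zeros of $q$ are the complete strings.*

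## 3 Irrational deformation case

Let $H_N$ be the $N$-dimensional space of entire functions with the multipliers of $\theta^N$. In Sections 3 and 4 all sites have spin $\frac12$, $\rho=1$, and $\phi$ is any non-zero element of $H_N$. Write $\phi=c\prod\theta(u-z_j)$ with $\sum z_j=0$, and let $\mathrm T_\phi$ be $c$ times the transfer matrix.

The *sectors* are the four joint eigenspaces of $U_1,U_2$ for even $N$. For odd $N$ the sector is the subspace $U_1=1$, and $U_2$ provides a second copy. By the Yang–Baxter equation and (A.1), the characteristic polynomials in each sector depend only on $\phi$, and they do so holomorphically.

### 3.1 The Wronskian map

The pairs form a complex manifold $\mathcal X_N$ of dimension $N$, whose components correspond to the sectors. For odd $N$, $Q$ runs through an $N$-dimensional space of theta functions with quasi-periods $1,2\tau$. For $N=2M$, $Q$ runs through an $M$-dimensional space $\Theta$, and
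$$P=P_0+\alpha uQ+\beta Q',\qquad P_0\in\Theta,\quad c_1=\alpha,\quad c_2=\alpha\tau-2\pi iM\beta .\tag{3.1}$$
So each component is the complement of the zero section in the bundle $\mathcal E=(\Theta/Q)\otimes\mathcal O(-1)\oplus\mathcal O(-2)^{2}$ over $\mathbb P(\Theta)$.

A pair is *split* if $N$ is even and $c_1=c_2=0$. A non-split pair is determined by its span and its Wronskian. We write $\lambda\cdot X$ for the pair with the same span and the same line $\mathbb CQ$ whose Wronskian is multiplied by $\lambda$. The components of any pair obey
$$|f(u)|\le C(1+|u|)\exp\big(\pi N(\operatorname{Im}u)^2/2\operatorname{Im}\tau\big).\tag{3.2}$$

**Lemma 1.** *Let $W(f,g)=\phi$ have no complete string. Every entire solution of (2.6) is $\alpha f+\beta g$ with entire $2\eta$-periodic $\alpha,\beta$. If $(f,g)$ is a pair, then $t$ determines its span, which contains every solution obeying (3.2). In that case no reduced solution has the same $t$.*

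*Proof.* Up to a shift, the coefficients are Wronskians of solutions divided by $\phi$. They are periodic, and a pole would give a complete string of $\phi$. Under (3.2) they grow polynomially, so they are constant. For a function (2.8) they also decay as $|\operatorname{Im}u|\to\infty$, so they would vanish. ∎

Put $w(Q,P)=2(P'Q-PQ')$.

**Lemma 2.** *For irrational $\eta$, $W$ maps each component of $\mathcal X_N$ properly onto $H_N\setminus0$. Its degree is the dimension $2^{N-1}$ or $2^{N-2}$ of the sector. Non-split pairs are isolated in their fibres, and a generic fibre contains no split pair. The same holds for $w$.*

*Proof.* If $W(X)=0$, then $P/Q$ has period $2\eta$, and its derivative also has period $2$. Hence $P/Q$ is constant, which is excluded. For $w$ this is immediate.

For odd $N$ we thus have $N$ quadratic forms without a common non-trivial zero, and the degree is $2^N/2$. For even $N$, $\mathcal E$ embeds in the trivial bundle with fibre $H_N$. This gives properness, and the degree is the top Chern number of the quotient:
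$$[h^{M-1}]\,\frac1{(1-h)^{M}(1-2h)}=\sum_{k=0}^{M-1}\binom{M-1+k}k2^{M-1-k}=4^{M-1}.$$
The holomorphic function $P(u)Q(v)-Q(u)P(v)$ is constant on connected components of the compact fibres. This isolates non-split pairs. Split pairs have codimension two. ∎

### 3.2 Completeness

**Proposition 3.** *If $W(X)=\phi$, then $t(X)$ is an eigenvalue of $\mathrm T_\phi$ in the sector of $X$. For irrational $\eta$ every eigenvalue arises in this way. If moreover $W$ is a local biholomorphism at a non-split $X$, then $t(X)$ is simple in its sector.*

*Proof.* First let $\eta$ be irrational, $\tau$ imaginary, and the $z_j$ imaginary and distinct modulo $\tau$. By (A.2) the matrices $\mathrm T_\phi(u)$ are normal. The vector $\Omega(u)$ of the Appendix projects non-trivially to each sector. So each sector has an eigenvector $v$ with $Q=\langle v,\Omega\rangle\ne0$. By (A.5), $Q$ has the multipliers in (2.7) and solves (2.6), where $t$ is the eigenvalue of $v$. We complete $Q$ to a pair with Wronskian $\phi$.

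For odd $N$, $BQ=\langle U_2v,\Omega\rangle$ solves the same equation. Then $W(Q,BQ)/\phi$ has periods $1$ and $2\eta$. It is a constant, non-zero by Lemma 2, and we rescale $Q$.

For even $N$, solve $f^+-f^-=\phi/(Q^+Q^-)$ as a recurrence for germs along a progression $u_0+2\eta\mathbb Z$. Start from $f=0$ far to the left, beyond the finitely many zeros. Then $P=Qf$ obeys (2.6). Solving (2.6) for $P^{[2]}$ can create a pole only at $u\equiv z_j+\eta$. There the numerator is
$$t(z_j+\eta)P(z_j+\eta)-\phi(z_j+2\eta)P(z_j-\eta),$$
which vanishes by the equation at $z_j-\eta$ and by (A.3). So $Qf$ is holomorphic along the progression.

This prescribes finitely many polar parts on $\mathbb C/\Gamma$. Realize them by a combination $f_0$ of translates of $\theta'/\theta$ and its derivatives. The function $f_0^+-f_0^--\phi/(Q^+Q^-)$ is entire and elliptic, and adding a linear function to $f_0$ makes it zero. Take $P=Qf_0$.

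The pairs $X$ for which $t(X)$ is an eigenvalue in the right sector form an analytic subset of each component. Its image is analytic and contains an open part of a real form of $H_N$. So the subset has full dimension and is the whole component. The first claim extends to all $\tau$ by analyticity and to rational $\eta$ by continuity.

For irrational $\eta$ and generic $\phi$, Lemmas 1 and 2 give as many distinct eigenvalues as the dimension of the sector. The other claims follow by properness. ∎

## 4 Root of unity case

Fix $2\eta_0=r/m$. Shifts now refer to $\eta_0$, and *periodic* means $2\eta_0$-periodic.

### 4.1 Reduced solutions

Let $b$ have the form (2.8). For odd $N$, $r$ is even and $m$ is odd, so we may multiply $b$ by $e^{\pi imu}$ and assume that $\nu+d$ is even. Put $y=(d-\nu\tau-2\sum u_j)/nm$.

Take the spaces $H_n$ and $\mathcal X_n$ with modulus $m\tau$ and substitute $m(u-y)$ for their variable. Denote the resulting spaces of functions of $u$ by $H^b$ and $\mathcal Y^b$. For even $N$ we keep in $\mathcal Y^b$ only the components with $\omega_1^r=1$. Comparison of multipliers, using that $nr$ is even, shows the following.

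- $H^b$ consists of the entire periodic functions with the multipliers of $\phi/(b^+b^-)$.
- The periodic $\xi=(q,p)$ for which $b\xi$ is a pair are the elements of $\mathcal Y^b$ with $c_1=0$. For odd $N$ these are all elements.
- For even $N$, each element of $\mathcal Y^b$ is uniquely $\tilde\xi=(q,p+cuq)$ with $p,q$ periodic. For odd $N$ we put $c=0$.

By Lemma 2, the map $w:\mathcal Y^b\to H^b$ has total degree $\mu_n/\kappa$.

Let $F_b$ be the space of all $\phi\in H_N$ of the form $W(b,g)$ with $g$ entire.

**Lemma 4.** *If $b$ has no complete string, then $\dim F_b=N-d$. The elements of $F_b$ are*
$$\phi=W(b,g_0)+b^+b^-Y^+,\qquad Y=Y[\phi]\in H^b,\tag{4.1}$$
*where $g_0$ is entire with the multipliers of $\phi/b$. If $Y\ne0$, every reduced solution with the same $t$ is equivalent to $b$.*

Equation (4.1) is the supplemented relation proposed in [8].

*Proof.* The functions (4.1) lie in $F_b$, with $g=g_0+uYb/2\eta_0$. The map $g_0\mapsto W(b,g_0)$ has kernel $bH^b$, and the average (2.9) recovers $Y$. So these functions span a space of dimension $N-d$.

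Conversely, a periodic function whose poles lie among the zeros of $b$ is entire. Hence the polar parts of $g/b$ are determined by $\phi$, and they inherit the multipliers of $\phi/(b^+b^-)$. They lie in a space of dimension $d$. If they vanish, then $b^+b^-$ divides $\phi$, which leaves $N-2d$ dimensions. Thus $\dim F_b\le N-d$.

Finally, $g(u+2r)=g(u)+2mYb$. If $Y\neq0$, a solution $\alpha b+\beta g$ with periodic coefficients has period $2r$ only when $\beta=0$. ∎

### 4.2 Zeros of the Wronskian map

Let $Z\subset\mathcal X_N$ be the zero set of $W$ at $\eta_0$.

**Lemma 5.** *If $\hat X\in Z$, then $Nr$ is even and $\hat X=b\xi$. Here $b$ has the form (2.8), and $\xi$ is periodic without common zeros.*

*Proof.* Let $b$ be the product of theta functions over the $d$ common zeros, and put $\xi=\hat X/b$. Then $\xi(u+2\eta_0)=\chi(u)\xi(u)$ with $\chi$ entire and nowhere zero. The multipliers give
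$$\chi(u+1)=\chi(u),\qquad \chi(u+\tau)=e^{-\pi i(N-2d)r/m}\chi(u).$$
So $\chi$ is constant and $(N-2d)r/2m\in\mathbb Z$.

Comparing $m$ shifts by $2\eta_0$ with $A^r$ shows that $Nr$ is even and $\chi^m=(\pm1)^r$. Hence $\chi=e^{2\pi i\nu\eta_0}$ for some integer $\nu$, and we move $e^{\pi i\nu u}$ into $b$. It follows that $n=(N-2d)/m\ge0$ is an integer of the parity of $N$. If $n=0$, then $p/q$ would be entire, hence linear, hence constant. ∎

Let $\delta X=(\delta Q,\delta P)$ be a tangent vector at $\hat X=b\xi$. Direct differentiation gives
$$\partial_\eta W=b^+b^-w(\xi)^+,\qquad dW(\delta X)=W(b,\,q\,\delta P-p\,\delta Q).\tag{4.2}$$
The average $Y[W(b,g)]$ telescopes to $\frac1m\big((g/b)(u+r)-(g/b)(u)\big)$. Therefore
$$Y[\partial_\eta W+dW(\delta X)]=w(\tilde\xi),\qquad \tilde\xi=(q,\ p+\eta_0\,\delta c_1\,uq),\tag{4.3}$$
where $\delta c_1=0$ for odd $N$. This function is non-zero, because $p/q$ is periodic and not constant.

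**Lemma 6.** *Suppose in addition that $b$ has no complete string. Then $Z$ is smooth at $\hat X$, is locally parametrized by $(b,\xi)$, and has tangent space $\ker dW$. The image of $dW$ consists of the $\phi\in F_b$ with $Y[\phi]\in\mathbb Cq^2$ for even $N$, and with $Y[\phi]=0$ for odd $N$.*

*Proof.* Choose congruent roots of $b$ to be equal. The map $(b,\xi)\mapsto b\xi\in Z$ is then locally injective. Its source has dimension $e=d+n$ for odd $N$ and $e=d+n-1$ for even $N$. For the first sentence of the lemma it suffices to show $\dim\ker dW\le e$.

Let $dW(\delta X)=0$. Then $\delta c_1=0$ by (4.3). By (4.2), $(q\,\delta P-p\,\delta Q)/b$ is periodic, hence entire. So $\delta X\equiv\beta\xi$ modulo $b$, where $\beta$ is a function on the zero divisor of $b$ with the multipliers of $b$. Such $\beta$ form a space of dimension $d$.

If $\beta=0$, write $\delta X=b\,\delta\xi$. Since $\det(\delta\xi,\xi)$ is periodic, we have $\delta\xi(u+2\eta_0)-\delta\xi(u)=\chi_1\xi$. The function $\chi_1$ is entire and elliptic, so it is constant. Summing over $m$ shifts gives $\chi_1=0$. Thus $\delta\xi$ is tangent to the periodic pairs, and the bound follows.

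By (4.2) and (4.3), the image lies in the stated space. By Lemma 4 both have dimension $N-e$. ∎

### 4.3 The blow-up

Near a point as in Lemma 6, choose coordinates $(\zeta,\lambda)$ with $Z=\{\lambda=0\}$. Put $\epsilon=\eta-\eta_0$ and
$$\hat X=(\zeta,\epsilon\lambda),\qquad X=\epsilon^{-1}\cdot\hat X,\qquad \phi=\epsilon^{-1}W_\eta(\hat X).\tag{4.4}$$
The function $\phi$ is holomorphic in $(\epsilon,\zeta,\lambda)$. For $\epsilon\neq0$ these are coordinates on the pairs $X$. By Lemma 6 and (4.3), the points with $\epsilon=0$ correspond bijectively to triples $(b,\tilde\xi,\phi)$ such that
$$\phi\in F_b,\qquad \tilde\xi\in\mathcal Y^b\text{ has no common zero},\qquad w(\tilde\xi)=Y[\phi].\tag{4.5}$$

Let $\mathcal M$ be the manifold of all $(\eta,X)$ together with these charts. Let $(f,g)$ denote $(Q,P)$ at ordinary points and $(b,g)$ at the points (4.5). The functions
$$G_j(u)=g(u+2j\eta)f(u)-f(u+2j\eta)g(u)\tag{4.6}$$
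are holomorphic on $\mathcal M$, because the same expressions formed from $\hat X$ vanish at $\epsilon=0$. In particular $t=G_2^{[-2]}$ is holomorphic. At the points (4.5) it equals $t(b,g)$, since $bq$ solves (2.6). The other $G_j$ are then fixed by (2.6), read as a recurrence with $G_0=0$ and $G_1=\phi^+$.

For even $N$ let $\mathbf c=(c_1,c_2)$ at ordinary points, and $\mathbf c=(c_1(\hat X)/\epsilon,\,c_2(\hat X))$ in a chart, with $Q$ normalized locally. Call a point *split* if $\mathbf c=0$. At $\epsilon=0$ this means that $\tilde\xi$ is split.

If $\phi$ has no complete string, then **a non-split point is isolated among the points with the same $(\eta,\phi)$.** Indeed, $t$ is an eigenvalue, by Proposition 3 and continuity, so it is locally constant on this set. At ordinary points Lemma 1 applies. At the points (4.5), Lemma 4 fixes $b$, hence $Y$, and Lemma 2 isolates $\tilde\xi$.

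### 4.4 The spectrum

**Proposition 7.** *Theorem 2(a) holds for $\mathrm T_\phi$ whenever $\phi$ has no complete string.*

*Proof.* Regular solutions are covered by Proposition 3. Let $b$ be a reduced solution. By (4.1) we can perturb $\phi$ so that $b$ remains a solution and $Y$ becomes generic. Multiplicities can only grow in a limit, so we may assume that $Y$ is generic.

Then $w(\tilde\xi)=Y$ has $\mu_n/\kappa$ solutions. They are non-split, and they have no common zeros because the zeros of $Y$ are simple. Each gives an isolated point (4.5) of the fibre of $(\eta,\phi)$, where this map is therefore open. For irrational $\eta$ close to $\eta_0$ we obtain $\mu_n/\kappa$ distinct non-split pairs with Wronskian $\phi$. By Lemma 1 their eigenvalues are distinct, and they tend to $t(b,g)$. So the multiplicity is at least $\mu_n$.

Conversely, an eigenvalue $t$ is a limit of eigenvalues $t(X_k)$ at irrational $\eta_k\to\eta_0$. The space of pairs modulo scaling is compact. So along a subsequence either $X_k$ tends to a regular solution, or a rescaling of it tends to a point of $Z$.

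In the second case Lemma 5 gives a solution $b$ of (2.6) of the form (2.8). Dividing by the periodic functions $e^{\pi imu}\prod_{k=0}^{m-1}\theta(u-u_0-k/m)$, we remove its complete strings. It remains to find $g$.

The functions $G_j$ of $X_k$ converge to entire functions, by the recurrence and the maximum principle. On a small disc $D$ where $b\ne0$, put $g(u+2j\eta_0)=G_j(u)/b(u)$. This solves $W(b,g)=\phi$ on $D+2\eta_0\mathbb Z$. Such discs cover the cylinder $\mathbb C/2\eta_0\mathbb Z$, and two local solutions differ by $b$ times a holomorphic periodic function. The additive Cousin problem on the cylinder is solvable, so a global $g$ exists. ∎

## 5 Higher spin case

Let $s\ge2$, so that $m\geq3$, and return to (2.2). The restriction of $\mathrm T_\phi$ to $V$ is $\rho\,\mathrm t$. By Propositions 3 and 7, every eigenvalue of $\mathrm t$ comes from a regular or reduced solution. For the converse we enlarge the chain.

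### 5.1 Auxiliary sites

Fix a solution $(f,g)$. We first note that $t\not\equiv0$. Otherwise, let $\beta$ be an entire function whose zeros are the common zeros of $f,g$, and put $\xi=(f,g)/\beta$. By (2.6), $\xi^{[2]}$ and $\xi^{[-2]}$ are proportional. So the zeros of $W(\xi)=\phi/(\beta^+\beta^-)$ form complete strings, and there are none. Thus $\beta$ has $N/2$ zeros per cell. This is impossible for $f=b$. For a pair it makes $P/Q$ entire and $4\eta$-periodic, hence constant.

Choose an even $k>(s+1)K$ and generic imaginary $y_1,\dots,y_k$ of sum zero. Put $E=\prod\theta(u-y_i)$. The *enlarged chain* has $2k$ further sites of spin $\frac12$, placed at the zeros of a function $\phi_1\in H_{2k}$ close to $E^+E^-$. Its transfer matrix is the restriction of $\mathrm T_{\phi\phi_1}$.

At $\phi_1=E^+E^-$ the functions $(Ef,Eg)$ form a solution with $t_1=tE^{[2]}E^{[-2]}$. Let $V_0$ be spanned by the states in which some added pair of sites is a triplet. This subspace is invariant, and the quotient is the original chain. Every eigenvalue on $V_0$ vanishes at some $y_i$, whereas $t_1(y_i)\ne0$. Hence
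$$\text{the multiplicity of }t_1\text{ in the enlarged chain equals that of }t/\rho\text{ for }\mathrm t.\tag{5.1}$$

### 5.2 Fusion conditions

From now on $(f,g)$ denotes data for $N+2k$ whose Wronskian is close to $\phi E^+E^-$. Consider the $N$ equations
$$G_j(u-s\eta)\equiv0\pmod{\Phi(u)},\qquad j=1,\dots,s.\tag{5.2}$$
Put $\mathbf v_j=(f,g)^{[2j-s]}$ for $0\le j\le s$. The vector $\mathbf v_0$ does not vanish at a zero $z_i$ of $\Phi$, because the Wronskian is non-zero at $z_i-(s+1)\eta$. So (5.2) says that all $\mathbf v_j$ are multiples of $\mathbf v_0$ modulo $\Phi$. It implies that the Wronskian has the form $\phi\phi_1$.

Conversely, suppose that the Wronskian is $\phi\phi_1$ and that $\rho$ divides $t$. Then (5.2) holds. For $j=1$ this is clear. After cancelling $\rho$ in the recurrence for $G_j(u-s\eta)$, the coefficient of $G_{j+1}$ is non-zero at the $z_i$ for $1\le j<s$, by (2.3).

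Let $\mathcal N\subset\mathcal M$ be defined by (5.2), and let $\Psi=(\eta,\phi_1):\mathcal N\to\mathbb C\times H_{2k}$. Call data *generic* if no $\mathbf v_j$ vanishes at a zero of $\Phi$.

**Lemma 8.** *$\mathcal N$ is smooth of dimension $2k+1$. The map $\eta$, and for even $N$ the map $(\eta,\mathbf c)$, is a submersion on it. At fixed $\eta$, generic data are dense among the solutions of (5.2). For reduced data, $Y$ can be varied freely within (5.2).*

*Proof.* The jets of the $\mathbf v_j$ modulo $\Phi$ are the jets of $(f,g)$ on a divisor of degree $(s+1)K<k$ on $\mathbb C/\Gamma$. Theta functions of order greater than the degree of a divisor take arbitrary jets on it.

Apply this to $(Q,P_0)$ in (3.1), to $Q$ on the doubled torus for odd $N$, and to $(b,g_0)$ in (4.1). All jets can be varied freely while $\eta$, $\mathbf c$, $Y$ and $\tilde\xi$ stay fixed. In the space of jets, (5.2) defines a smooth submanifold of codimension $N$, in which the generic jets are dense. All claims follow. ∎

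*Proof of Theorem 2(a).* Suppose that an eigenvalue of $\mathrm T_{\phi\phi_1}$ occurs on the quotient by the enlarged chain. Then it occurs on the singlet quotient of two neighbouring sites $u_0\pm\eta$ within a fused site. Propositions 3 and 7, applied to the shorter chain, give two entire solutions. After multiplication by $\theta(u-u_0)$ they have Wronskian $\phi\phi_1$. By Lemma 1, all entire solutions then vanish at $u_0$.

So for generic data satisfying (5.2), the whole generalized eigenspace lies in the enlarged chain. By Propositions 3 and 7 it is non-zero, and it has dimension at least $\mu_n$ for reduced data. By Lemma 8 and continuity, these bounds hold for all data satisfying (5.2). Now apply (5.1). ∎

In particular, every point of $\mathcal N$ with real $\eta$ gives an eigenvalue of the enlarged chain. For $s=1$ we make no enlargement and put $\mathcal N=\mathcal M$, $E=1$, $\phi_1=\phi$, $t_1=t$ and $\Psi=(\eta,\phi)$.

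## 6 Unitary case

### 6.1 Reality and transversality

Put $f^*(u)=\overline{f(-\bar u)}$, and call $f\in H_N$ *real* if $f^*=(-1)^Nf$. The involution $(Q,P)\mapsto(Q^*,(-1)^{N+1}P^*)$ is compatible with this real structure. It preserves $Z$ and the conditions (5.2), so it acts on $\mathcal M$ and $\mathcal N$. For a real pair with even $N$ we can take $Q^*=Q$. Then $c_1$ is real and $c_2$ is imaginary.

Fix an eigenvalue of $\mathrm t$ and enlarge the chain as in Section 5.1. We claim that **for real $(\eta,\phi_1)$ close to the initial values, all eigenvalues close to $t_1$ are real.**

The zeros of a real $\phi_1$ can be taken to be imaginary or to come in couples $(\zeta,-\bar\zeta)$, which we place at neighbouring sites. Let $S$ be the product over the couples of the Hermitian matrices $\Pi\,\mathrm L(x+\eta)$. Here $\Pi$ is the permutation and $x$ is the real difference within the couple. The Yang–Baxter equation and (A.2) give
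$$\mathrm T(u)^\dagger S=(-1)^NS\,\mathrm T(-\bar u).$$
So an eigenvector with $\langle v,Sv\rangle>0$ has a real eigenvalue.

For $s=1$ all $x$ are small, and $S$ is close to a positive scalar. For $s\ge2$ the initial value is $x=-2\eta$. By (A.1), $S$ is then positive semidefinite with kernel $V_0$. It is therefore positive definite on the generalized eigenspace of $t_1$, and on the nearby spectral subspaces. This proves the claim.

Call a point of $\mathcal N$ *near* if $(\eta,\phi_1)$ is real and $(\eta,\phi_1,t)$ lies in this neighbourhood. By Lemma 1, the span of a near pair is invariant under the involution. So a non-split near pair is real, and a split one can be replaced by a real one with the same span.

**Lemma 9.** *A real near point is not split, and $\Psi$ is a local biholomorphism at it.*

*Proof.* First let the point be non-split. The following argument is the principle of [14]. By Section 4.3 the germ of $\Psi$ is finite. Its fibres over real points with irrational $\eta$ are real. In real coordinates centred at the point and its image, put
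$$\Sigma(y)=\sum_{\Psi(x)=y}\ \sum_ix_i^2 ,$$
counting multiplicities. This function is holomorphic, vanishes at $0$, and is non-negative for real $y$. Hence $\Sigma(y)=O(|y|^2)$. It follows that $|x|\le C|\Psi(x)|$ for real $x$, so $d\Psi$ is invertible.

Now suppose that a real near point is split. Since $(\eta,\mathbf c)$ is a submersion, we can move it to a real split near point with irrational $\eta$. Fix this $\eta$. The pairs with the same span and Wronskian form a projective line, which is a connected component of the fibre of $\Psi$. Choose a neighbourhood of this line that is proper over a small ball $\mathcal B$.

The split locus has codimension two and is fibred by such lines. So its image $Z_0$ has codimension at least three, and $\mathcal B(\mathbb R)\setminus Z_0$ is simply connected. By the first part, the real locus over this set is an unramified covering. Every loop in it is therefore contractible within the non-split locus.

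The real preimage of $Z_0$ has codimension at least two. So a small real loop around $\{\mathbf c=0\}$ can be chosen to avoid it. On this loop the continuous function $\|Q\|^2(c_1,ic_2)\in\mathbb R^2\setminus0$ has winding number $\pm1$. This is a contradiction. ∎

It follows that no regular solution is split. Moreover, **for irrational $\eta$ every eigenvalue of $\mathrm t$ is simple in its sector.** For $s=1$ this is Proposition 3.

For $s\ge2$, perturb $\phi_1$. By properness and Lemmas 1 and 9, the eigenvalues close to $t_1$ come from a single point of $\mathcal N$, which we may take to be generic. At a generic point, (5.2) is equivalent, also to first order, to divisibility of the Wronskian by $\phi$. So $\ker dW\subset\ker d\Psi=0$. Proposition 3 and (5.1) now give simplicity.

### 6.2 Eigenvalue branches

Fix $\tau$ and the $z_j$, and let $\eta$ vary. Apply Rellich's theorem [17] to a generic self-adjoint combination of the normal operators $\mathrm t(u)$. In each sector we obtain a real-analytic basis of joint eigenvectors $v_i(\eta)$, with eigenvalues $\Lambda_i$. For irrational $\eta$ they correspond to distinct non-split real pairs $X_i(\eta)$.

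By Lemma 1, the first component $Q_i$ of $X_i$ spans the kernel of a linear system with analytic coefficients. We can therefore choose it real-analytic and non-zero on the whole interval. The Wronskian relation then determines $X_i$ meromorphically in $\eta$.

Near a rational $\eta_0$, write $X_i=\epsilon^{-a}\cdot\hat X(\epsilon)$ with $\hat X$ analytic and $\hat X(0)\in\mathcal X_N$. Then $W_\eta(\hat X)=\epsilon^a\phi$, so $a\ge0$. If $a=0$, the limit is a regular solution.

If $a\ge1$, then $\hat X(0)=b\xi$ by Lemma 5. The derivative of $W_\eta(\hat X)$ at $\epsilon=0$ is non-zero by (4.3), so $a=1$. By (4.2) we have $\phi\in F_b$. Thus $b$ has no complete string and is a reduced solution, with $Y=w(\tilde\xi)\neq0$. The branch is an analytic curve in the chart (4.4).

So every branch has a real limit in $\mathcal M$. **Different branches have different limits.** Indeed, multiplication by $E$ sends the branches to curves in $\mathcal N$ lying over one and the same curve in the $(\eta,\phi_1)$-space, and Lemma 9 applies. That lemma also shows that the limits are non-split.

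*Proof of Theorem 2(b),(c).* For irrational $\eta$ this has been shown, so let $\eta=\eta_0$. By Lemma 1, the eigenvalue of a regular solution belongs to no other solution. Exactly one branch ends at it, and the multiplicity is $\kappa$.

Let $b$ be a reduced solution. By part (a), some branch ends at its eigenvalue. By Lemma 1 this branch has $a=1$. By Lemma 4, $b$ is equivalent to the reduced solution of that branch. Hence $Y\ne0$, and the eigenvalue determines $b$ up to equivalence.

The branches ending at this eigenvalue give distinct isolated solutions of $w(\tilde\xi)=Y$ in $\mathcal Y^b$. There are at most $\mu_n/\kappa$ of these, by Lemma 2. Part (a) gives the opposite inequality, so the multiplicity is $\mu_n$.

Since the isolated solutions attain the degree of $w$, the fibre has no other points. The limit of $Q_i$ is proportional to $bq$. With the definition of $\mathrm Q_1$ below, this proves (c). ∎

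### 6.3 The Baxter operators

*Proof of Theorem 1.* For even $N$, let $P_i$ be the second component of $X_i$, taken with its term $P_0$ in (3.1) orthogonal to $Q_i$. Define
$$\mathrm Q_1v_i=Q_iv_i,\qquad \mathrm Q_2v_i=P_iv_i .$$
For odd $N$, write $W(Q_i,BQ_i)=\lambda_i(\eta)\phi$ and define
$$\begin{aligned}\mathrm Q_1v_i&=Q_iv_i,& \mathrm Q_1U_2v_i&=(BQ_i)\,U_2v_i,\\ \mathrm Q_2v_i&=\lambda_i^{-1}(BQ_i)\,v_i,& \mathrm Q_2U_2v_i&=-\lambda_i^{-1}Q_i\,U_2v_i .\end{aligned}$$
Properties 1 and 3 hold by construction and continuity. Property 2 follows from $a\le1$.

For property 4, note that $Q_i$ determines $\Lambda_i$, and hence the regular solution or the class of $b$. In the reduced case, $q$ and $Y$ determine $\tilde\xi$. So $Q_i$ determines the limit point in $\mathcal M$, and therefore the branch. For odd $N$ the two copies are distinguished by $A$. ∎

## 7 Summary

Baxter operators now exist for the finite-dimensional elliptic chains left open in [1], at every length and throughout the unitary range, with no invertibility assumption. At a root of unity the spectral problem separates into two Wronskian equations. The difference equation (4.1) gives the eigenvalues of the transfer matrix. The differential equation $w(\tilde\xi)=Y$, on the isogenous curve, labels the states of a multiplet and fixes their complete strings.

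The unitarity hypothesis in Theorem 2(b) cannot simply be dropped. Take $s=1$, $K=3$ and $\eta=\frac13$. There are three reduced solutions $e^{\pi i\nu u}$, with eigenvalues $\omega^{-1}\phi^++\omega\phi^-$, $\omega^3=1$. In the unitary case each has multiplicity two. The remaining two states belong to a regular solution, for which (2.7) gives $t=-\phi(u+1)=\phi$. By analytic continuation this list holds for all $\phi\in H_3$. On the complex hyperplane $\phi^++\phi^-=\phi$, two eigenvalues merge and the multiplicity becomes four.

The operators of Theorem 1 are defined through the spectral decomposition. We have not expressed them as traces of local operators, as is done for generic spin in [1]. Outside the unitary case we determine the eigenvalues but prove only a lower bound for their multiplicities. Spins with $2\ell\ge m$ are not treated.

## Appendix A. Local relations

From (2.1) one reads off
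$$\begin{gathered}\mathrm L(u+1)=-\sigma_3\mathrm L(u)\sigma_3,\qquad \mathrm L(u+\tau)=-e^{-\pi i(\tau+2u)}\sigma_1\mathrm L(u)\sigma_1,\\ \mathrm L(\eta)=\theta(2\eta)\Pi,\qquad \mathrm L(-\eta)=\theta(2\eta)(\Pi-1),\end{gathered}\tag{A.1}$$
where the conjugation acts in either factor.

For imaginary $\tau$, the coefficients in (2.1) are real on the real axis. The one with $a=0$ is odd and the others are even. Also $\bar\sigma_a=-\sigma_2\sigma_a\sigma_2$ for $a\ne0$. So for any chain of $K$ sites with self-adjoint generators,
$$\mathrm t(u;z)^\dagger=(-1)^K\,\mathrm t(-\bar u;-\bar z).\tag{A.2}$$

For spin $\frac12$, the operator $\mathrm t(z_j+\eta)$ is $\theta(2\eta)$ times a product of the matrices $\mathrm L_{jk}(z_j-z_k+\eta)$. For imaginary $z_j$, the relation $\mathrm L(\eta+x)\mathrm L(\eta-x)=\theta(2\eta+x)\theta(2\eta-x)$ and (A.2) give
$$t(z_j+\eta)\,t(z_j-\eta)=\phi(z_j+2\eta)\,\phi(z_j-2\eta).\tag{A.3}$$

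Let $\psi(x)=(\theta_3(x|2\tau),\theta_2(x|2\tau))^{\mathsf T}$. It is even and nowhere zero. It satisfies $\psi(x+1)=\sigma_3\psi(x)$ and $\psi(x+\tau)=e^{-\pi i(\tau+2x)/2}\sigma_1\psi(x)$. Baxter's pair propagation relations [3] read
$$\begin{aligned}\mathrm L(u)\,\psi(\alpha)\otimes\psi(u+\alpha+\eta)&=\theta(u+\eta)\,\psi(\alpha+2\eta)\otimes\psi(u+\alpha-\eta),\\
\big(\det(\psi(\alpha+2\eta),\cdot)\otimes1\big)\,\mathrm L(u)\,v\otimes\psi(u+\alpha+\eta)&=\theta(u-\eta)\det(\psi(\alpha),v)\,\psi(u+\alpha+3\eta).\end{aligned}\tag{A.4}$$
In each line, by (A.1), the two sides have the same multipliers in $u$ and agree at $u=\pm\eta$. Their difference, divided by $\theta(u+\eta)\theta(u-\eta)$, is an entire theta function of negative order. So it is zero.

Apply (A.4) at site $j$ with $\alpha_j=(2j-2-N)\eta$, and put
$$\Omega(u)=\bigotimes_{j=1}^N\psi\big(u-z_j+(2j-N-1)\eta\big).$$
Since $\psi(\alpha_{N+1})=\psi(\alpha_1)$, the monodromy $\mathrm L_{0N}\cdots\mathrm L_{01}$ applied to $\Omega$ is triangular in the auxiliary space. Taking the trace and using $\sum z_j=0$, we get
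$$\mathrm T_\phi\Omega=\phi^+\Omega^{[-2]}+\phi^-\Omega^{[2]},\qquad A\Omega=U_1\Omega,\qquad B\Omega=U_2\Omega .\tag{A.5}$$
If $\tau$ is imaginary and the $z_j$ are imaginary and distinct modulo $\tau$, then the components of $\Omega$ at a spin configuration and at its reverse have different zeros. Hence $\Omega$ projects non-trivially to every sector.
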